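\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,times}
\usepackage[top=0.8in, bottom=0.8in, left=0.8in, right=0.8in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Etot}{\mathcal{E}_{\mathrm{tot}}^{\le J}}
\newcommand{\Ein}{\mathcal{E}_{0}^{\le J}}
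\newcommand{\dd}{\mathrm{d}}
\newcommand{\dR}{\,\mathrm{d}R}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\DeclareMathOperator{\diver}{div}

\title[A Short Proof of Stability for Hyperelastic Bodies]{A Short Proof of the Stability of Self-Similar Expansions \\ for Self-Gravitating Hyperelastic Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jang and Leslie recently proved that self-similarly expanding, self-gravitating hyperelastic balls with a traction-free boundary are nonlinearly stable under radial perturbations of zero total energy. We give a shorter proof of their theorem, under the same hypotheses and in the same norms. Dividing the perturbation equation by the squared wave speed moves its quasilinear part onto the time derivatives and leaves a fixed, invertible Neumann operator in space. One time derivative of high order then controls the whole perturbation energy, and decay follows from a single identity for a linear damped wave equation. The proof includes local existence and quotes only textbook linear theory. It also yields explicit constants, including every decay rate below that of the linearized equation.
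\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

An elastic body that occupies a region $\cB(t)\subset\R^3$, is surrounded by vacuum, and moves under its own gravity is governed by the system
\begin{equation}
\label{e:Eulerian}
\begin{cases}
\p_t\rho+\diver(\rho\mathbf u)=0,\qquad
\rho(\p_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)=\diver\mathsf T-G\rho\nabla\Phi & \text{in }\cB(t),\\
\Delta\Phi=4\pi\rho,\qquad \Phi\to0\text{ at infinity} & \text{in }\R^3,\\
\mathsf T\mathbf n=0 & \text{on }\p\cB(t).
\end{cases}
\end{equation}
Here $\rho$ is the density, $\mathbf u$ the velocity, $\mathsf T$ the Cauchy stress, $\mathbf n$ the outer normal, and $G$ Newton's constant. For suitable materials, \eqref{e:Eulerian} has solutions that expand by pure dilation at the rate $t^{2/3}$ \cite{JL25}. Jang and Leslie \cite{JL26} showed that these solutions are stable under radial perturbations of zero energy. The purpose of this paper is to give a simpler proof of that result.

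We first recall the formulation of the problem from \cite{JL25,JL26}. We then state the theorem, describe the proof, and explain its relation to earlier work.

\subsection{Dynamics and constitutive assumptions}

\subsubsection{Spherically symmetric motions}
The reference configuration is the unit ball, with constant density $\brho>0$. The material is hyperelastic, with a strain-energy function $W$ that is objective, isotropic, and homogeneous of degree $-1$. In a radial motion, the sphere of radius $R\in[0,1]$ is carried to the sphere of radius $R\Lambda(t,R)$. The material then enters only through $g(y)=\brho^{-\frac13}W(\operatorname{diag}(y,1,1))$, where $g(1)=1$ and $g'(1)=-\frac13$. With $y=1+R\Lambda_R/\Lambda$, the boundary condition is $g'(y(t,1))=0$, and the equation of motion is
\begin{equation}
\label{e:M}
\Lambda_{tt}=\cM[\Lambda]:=\frac{\brho^{\frac13}}{R^2\Lambda^2}\Big[g(y)+(4-y+R\p_R)\,g'(y)\Big]-\frac{4\pi G\brho}{3\Lambda^2}.
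\end{equation}

\subsubsection{Separable solutions}
The operator $\cM$ is homogeneous of degree $-2$. Thus $\Lambda=q(t)\lambda(R)$ is a solution if $q^2\ddot q=\mu$ and the profile $\varphi=R\lambda\in C^2([0,1])$ satisfies
\begin{equation}
\label{e:separated}
\cM[\lambda]=\mu\lambda,\qquad g'(y_*(1))=0,\qquad \varphi(1)=1,\qquad \varphi(0)=\varphi''(0)=0,\qquad \varphi'>0,
\end{equation}
where $y_*=1+R\lambda'/\lambda$. Self-similar expansion is the case
\[
\mu=-2\gamma^2,\qquad \gamma>0,\qquad q(t)=(1+3\gamma t)^{\frac23}.
\]
We use the time variable $s$ defined by $q=e^{2\gamma s}$. The parameter $b$ of \cite{JL26} equals $-2\gamma$.

\subsection{Equations and energies for the perturbation}

\subsubsection{Equations of motion}
Write $\Lambda=q\lambda(1+\xi)$, and set
\[
w=1+\xi,\qquad z=\frac{Rw_R}{w},\qquad y=y_*+z,\qquad \Gamma=g(y)-g(y_*)-zg'(y_*).
\]
Then \eqref{e:M} becomes
\begin{equation}
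\label{e:w}
w_{ss}+\gamma w_s+\mu w=\lambda^{-1}\cM[\lambda w].
\end{equation}
Subtract the identity $\mu w^{-2}=\lambda^{-1}w^{-2}\cM[\lambda]$, and note that $\p_R\frac{R^3}{\lambda w}=(4-y)\frac{R^2}{\lambda w}$. This turns \eqref{e:w} into the equation studied in \cite{JL26}, where the boundary conditions for small perturbations are also identified:
\begin{equation}
\label{e:xis}
\begin{cases}
\xi_{ss}+\gamma\xi_s+3\mu\xi+\cL_\xi(\xi)=\cN,\\
\xi_R(s,0)=\xi_R(s,1)=0.
\end{cases}
\end{equation}
Here
\[
\cL_\xi(\xi)=-\frac{\brho^{\frac13}}{R^4\lambda^2w}\,\p_R\bigg(\frac{R^3}{\lambda w}\big(g'(y)-g'(y_*)\big)\bigg),
\qquad
\cN=\mu\Big(\frac1{w^2}-1+2\xi\Big)+\frac{\brho^{\frac13}\Gamma}{R^2\lambda^3w^2}.
\]

\subsubsection{The zero-energy condition}
The physical energy of the perturbed motion is $4\pi\brho Z/q$, where
\begin{equation}
\label{e:Z}
Z(s)=\int_0^1\bigg[2\gamma(\xi_s+3\gamma\xi)+\frac12(\xi_s+2\gamma\xi)^2+\frac{\mu\xi^2}{w}+\frac{\brho^{\frac13}\Gamma}{R^2\lambda^3w}\bigg]\lambda^2R^4\dR .
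\end{equation}
Initial data $(\xi_0,\xi_1)$ for $(\xi,\xi_s)$ have \emph{zero energy} if $Z(0)=0$.

\subsubsection{Perturbation energy and compatibility conditions}
Let $\cD^m$ be the operator obtained by applying $\p_R$ and $\p_R+\frac4R$ alternately, $m$ times in all, beginning with $\p_R$. Put
\[
\Etot(s)=\sum_{j+m\le J}\int_0^1|\p_s^j\cD^m\xi|^2R^4\dR .
\]
A \emph{solution} of \eqref{e:xis} will mean one for which $\Etot$ is essentially bounded on compact time intervals. Formal differentiation of the equation expresses $\xi_j=\p_s^j\xi|_{s=0}$, $2\le j\le J$, in terms of $(\xi_0,\xi_1)$. We write $\Ein$ for the sum above with $\xi_j$ in place of $\p_s^j\xi$. The data are \emph{compatible} if $\p_R\xi_j(1)=0$ for $0\le j\le J-2$.

\subsection{Main result, methodology, and related literature}

We prove the following theorem.

\begin{THEOREM}
\label{t:main}
Let $J\ge5$, and let $g\in C^{J+2}((0,\infty))$ satisfy $g(1)=1$, $g'(1)=-\frac13$, and $g''(1)>0$. Choose $\e\in(0,1)$ so that $g''\ge\frac12g''(1)$ on $[1-\e,1+\e]$. Suppose that $\brho>0$, that $-\frac12\brho^{\frac13}g''(1)<\mu<0$, and that $\varphi$ is a classical solution of \eqref{e:separated} with $|\varphi''(R)|\le\e R$ on $(0,1)$.

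Then for every $\kappa\in(0,\gamma)$, where $\gamma=\sqrt{-\mu/2}$, there are $\theta,C>0$ such that all compatible zero-energy data with $\Ein\le\theta$ launch a unique global solution $\xi$ of \eqref{e:xis}. The function $\Etot$ is continuous, and
\begin{equation}
\label{e:decay}
\Etot(s)\le C\,\Ein\,e^{-\kappa s},\qquad s\ge0.
\end{equation}
The constants $\theta$ and $C$ depend only on $g$, $J$, $\varphi$, $\mu$, $\brho$, and $\kappa$.
\end{THEOREM}

Taking $\kappa=\gamma/2$ gives the main theorem of \cite{JL26} (Theorem 1.2 there). In that statement $\e$ may depend on $J$, and neither $\kappa$ nor the absolute constant in the bound on $\mu$ is specified.

The proof rests on two observations. The first is that \eqref{e:xis} is a scalar radial equation with a linear boundary condition, so we are free to divide it by the coefficient of $\xi_{RR}$. The result can be written as
\begin{equation}
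\label{e:normal}
(1+h)P\xi+A\xi=Q,\qquad P=\p_s^2+\gamma\p_s.
\end{equation}
Here $A$ is the fixed linearized operator, while $h$ and $Q$ involve only $\xi$ and its first spatial derivative. Time derivatives commute with $A$ and with the boundary condition. Hence $v=\p_s^{J-1}\xi$ solves a linear damped wave equation whose source is controlled by one product estimate, with no loss of derivatives.

The second observation is that $A$, although it has a negative eigenvalue, is invertible. So \eqref{e:normal} determines each time derivative of $\xi$ from the next two, up to small errors, and
\[
\Etot\sim\|v\|_{H^1}^2+\|v_s\|_{L^2}^2 ,
\]
with no lower-order terms on the right. It therefore suffices to prove one energy identity, for $v$ alone.

In \cite{JL26}, the nonlinearity is kept inside the operator $\cL_\xi$, and $J$ energy identities are proved in an inner product that depends on the solution. The commutators $[\p_s^j,\cL_\xi]$ are estimated case by case, with separate arguments for $J=5$. One term carries $J+1$ derivatives and has to be integrated by parts in both space and time. Spatial regularity is recovered through a calculus of singular radial operators developed for the purpose. None of these steps is needed here, and we do not have to estimate time derivatives of the nonlinear terms in \eqref{e:Z}. The form \eqref{e:normal} also gives a short proof of local existence, which \cite{JL26} takes from Shibata and Kikuchi \cite{SK89}. We use no lemma or theorem of \cite{JL26}.

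Several of our ingredients come from earlier work. The reduction to Neumann conditions and the interpretation of \eqref{e:xis} as a wave equation in five dimensions are due to Jang and Leslie \cite{JL26}. Like them, we control the mean-zero part of the perturbation by a spectral gap and its mean by the energy constraint. That strategy was introduced by Had\v zi\'c and Jang \cite{HJ18} for the gaseous stars of Goldreich and Weber \cite{GW80}; see \cite{HJL22} for nonradial perturbations. Treating the top time derivative by a hyperbolic estimate and the lower ones by elliptic estimates is standard in the local theory of mixed problems \cite{DH85,SK89,Koch93}, which was adapted to self-gravitating elastic bodies in \cite{AOS11}. Multipliers such as $2v_s+\gamma v$ are classical for damped waves (see, for example, \cite{Mat77}), and equations with a nonlinear coefficient in front of the second time derivative are familiar in acoustics \cite{KL09}. Finally, the profiles of \cite{JL25} were constructed following Sideris \cite{Sid22}, who treated the case $G=0$. Calogero \cite{Cal22} found separable motions for a different class of materials.

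\section{Preliminaries}
\label{s:prelim}

From now on $g$, $J$, $\e$, $\brho$, $\mu$, and $\varphi$ are fixed as in Theorem \ref{t:main}, and all constants may depend on them. This section sets up the function spaces, records the properties of the background and of the linearized operator, and derives \eqref{e:normal}.

\subsection{Calculus on the five-dimensional ball}

Let $B$ be the open unit ball of $\R^5$. We identify functions of $R$ with radial functions of $x\in B$, where $R=|x|$. We write $H^m$ for the radial subspace of $H^m(B)$.

\begin{LEMMA}
\label{l:norms}
A radial function $u$ belongs to $H^m$ if and only if $\sum_{j\le m}\int_0^1|\cD^ju|^2R^4\dR$ is finite, and this sum is comparable to $\|u\|_{H^m}^2$.
\end{LEMMA}

\begin{proof}
Away from the origin, $\cD^{2j}u=\Delta^ju$ and $\frac xR\cD^{2j+1}u=\nabla\Delta^ju$. This bounds the sum by the Sobolev norm.

For the converse, note that an identity $\nabla f=V$ or $\diver V=f$ between $L^2$ functions on $B\setminus\{0\}$ holds on all of $B$. Indeed, a cutoff at distance $r$ from the origin has gradient $O(r^{3/2})$ in $L^2$. So the formulas above hold in the sense of distributions on $B$, and interior regularity for $\Delta$ bounds the $H^m$ norm on $\{R<\frac34\}$. On $\{R>\frac12\}$, the operator $\cD^j$ equals $\p_R^j$ plus lower-order terms with smooth coefficients.
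\end{proof}

For a function $u(s,x)$, not necessarily radial, we define at each time
\[
|u|_m^2=\sum_{j=0}^m\|\p_s^ju\|_{H^{m-j}(B)}^2 .
\]
By Lemma \ref{l:norms}, $\Etot\sim|\xi|_J^2$. On a time interval $[0,T]$, let $X^m$ be the space of radial $u$ with $\p_s^ju\in C([0,T];H^{m-j})$ for $j\le m$. Define $Y^m$ in the same way with $L^\infty$ in place of $C$, so that solutions lie in $Y^J$. By the Rellich and Arzel\`a--Ascoli theorems, $Y^m$ embeds compactly in $X^{m-1}$ and in $C^{m-3}([0,T]\times\overline B)$ for $m\ge3$. In particular, solutions are $C^2$, and the condition $\xi_R(s,0)=0$ holds automatically.

The following standard estimate is the only nonlinear one we need. We will use it with $m=J-2$, which explains the hypothesis $J\ge5$.

\begin{LEMMA}
\label{l:product}
Let $m\ge3$, and let $\p^{\alpha_1},\dots,\p^{\alpha_n}$ be space-time derivatives with $\sum|\alpha_i|\le m$. Then
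\begin{equation}
\label{e:product}
\|\p^{\alpha_1}u_1\cdots\p^{\alpha_n}u_n\|_{L^2(B)}\lesssim|u_1|_m\cdots|u_n|_m .
\end{equation}
In particular, $|u_1u_2|_m\lesssim|u_1|_m|u_2|_m$. Moreover, if $\Psi(x,U)$ is $C^m$ on $\overline B\times\{|U|\le\delta\}$ and $\Psi(x,0)=0$, then $|\Psi(x,U)|_m\to0$ as $|U|_m\to0$.
\end{LEMMA}

\begin{proof}
Since $2m>5$, we have $H^{m-k}(B)\subset L^{2m/k}(B)$ for $0\le k\le m$. H\"older's inequality gives \eqref{e:product}. By the chain rule, a derivative of $\Psi(x,U)$ of order at most $m$ consists of two kinds of terms. Those of the form $(\p_x^\alpha\Psi)(x,U)$ tend to zero uniformly with $\|U\|_{L^\infty}$. Each of the others is a bounded function times a nonempty product of derivatives of $U$, to which \eqref{e:product} applies.
\end{proof}

\subsection{The background solution}

The singularity of $\cM$ at $R=0$ disappears in five dimensions. We have $y=1+x\cdot\nabla\Lambda/\Lambda$, and for radial $\Lambda$,
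\[
Ry_R=R^2\frac{\Delta\Lambda}{\Lambda}-(y-1)(y+2),\qquad (y-1)^2=R^2\frac{|\nabla\Lambda|^2}{\Lambda^2}.
\]
Therefore
\begin{equation}
\label{e:M5}
\cM[\Lambda]=\frac{\brho^{\frac13}}{\Lambda^3}\bigg[g''(y)\Delta\Lambda+\omega(y)\frac{|\nabla\Lambda|^2}{\Lambda}\bigg]-\frac{4\pi G\brho}{3\Lambda^2},
\end{equation}
where
\[
\omega(y)=\frac1{y-1}\bigg[\frac{g(y)+(4-y)g'(y)}{y-1}-(y+2)g''(y)\bigg].
\]
The function $g+(4-y)g'$ is $C^{J+1}$, and at $y=1$ it has value $0$ and derivative $3g''(1)$. So the bracket in the definition of $\omega$ is $C^J$ and vanishes at $y=1$. It follows that $\omega\in C^{J-1}$.

\begin{LEMMA}
\label{l:background}
We have $\frac56\le\lambda\le\frac76$ and $|y_*-1|\le\frac25\e$. Moreover, $\lambda\in C^J(\overline B)$ and $\Delta\lambda\in C^{J-1}(\overline B)$.
\end{LEMMA}

\begin{proof}
Integrating $(R^2\lambda')'=R\varphi''$ gives $|\lambda'|\le\frac13\e R$. Since $\lambda(1)=1$, the two bounds follow, and $\lambda\in C^1(\overline B)$.

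In particular $g''(y_*)>0$. By \eqref{e:M5}, the profile equation thus has the form $\Delta\lambda=\Psi(x,\lambda,\nabla\lambda)$ with $\Psi\in C^{J-1}$. It holds across the origin, as in the proof of Lemma \ref{l:norms}. The right side is bounded, so $\lambda\in C^{1,1/2}_{\mathrm{loc}}(B)$. For $1\le j\le J-1$, interior Schauder regularity \cite{GT} improves $\lambda\in C^{j,1/2}_{\mathrm{loc}}$ to $\lambda\in C^{j+1,1/2}_{\mathrm{loc}}$. Near $R=1$ the equation is a regular ODE. Hence $\lambda\in C^J(\overline B)$, and the equation gives the claim about $\Delta\lambda$.
\end{proof}

\subsection{The linearized operator}

Linearizing \eqref{e:xis} at $\xi=0$ gives $P\xi+A\xi=0$, where
\[
A=L-6\gamma^2,\qquad Lu=-\lambda^{-2}\diver(\beta\nabla u),\qquad \beta=\brho^{\frac13}\lambda^{-1}g''(y_*)\in C^{J-1}(\overline B).
\]
We use the notation
\[
\langle u,v\rangle=c_\lambda\int_0^1uv\,\lambda^2R^4\dR,\qquad \|u\|^2=\langle u,u\rangle,\qquad \overline u=\langle u,1\rangle,\qquad \widetilde u=u-\overline u,
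\]
with $c_\lambda$ chosen so that $\|1\|=1$. For $u,v\in H^1$, we interpret $\langle Lu,v\rangle$ as $c_\lambda\int_0^1\beta u_Rv_RR^4\dR$. This defines $Lu$ in the dual space $(H^1)^*$ and encodes the Neumann condition.

We quote two textbook facts. The first is elliptic regularity for the Neumann problem \cite[Chapter 2]{Gri}. The second is the finite-energy theory of linear wave equations; see \cite[Chapter XVIII, \S5]{DL} and \cite[Chapter 3, \S8]{LM}.

\begin{itemize}
\item[(E)] If $u\in H^1$ and $Lu=f$ in $(H^1)^*$, with $f\in H^m$ and $0\le m\le J-2$, then $u\in H^{m+2}$, $u_R(1)=0$, and $\|u\|_{H^{m+2}}\lesssim\|f\|_{H^m}+\|u\|$.
\item[(W)] Let $h$ be radial with $\|h\|_{C^1([0,T]\times\overline B)}\le\frac12$, and let $F\in Y^0$. For initial data in $H^1\times H^0$, the equation $(1+h)Pv+Av=F$, understood in $(H^1)^*$, has exactly one solution $v\in Y^1$. This solution lies in $X^1$ and satisfies, in integrated form,
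\begin{equation}
\label{e:W1}
\frac{\dd}{\dd s}\Big[\langle(1+h)v_s,v_s\rangle+\langle Av,v\rangle\Big]=\big\langle h_sv_s-2\gamma(1+h)v_s+2F,\,v_s\big\rangle .
\end{equation}
\end{itemize}
By Gr\"onwall's inequality, the solution in (W) obeys, uniformly in $h$,
\begin{equation}
\label{e:W2}
|v(s)|_1\lesssim|v(0)|_1+\int_0^s\|F\|\dtau,\qquad 0\le s\le\min\{T,1\}.
\end{equation}

\begin{LEMMA}
\label{l:gap}
For $u\in H^1$, we have $\langle Lu,u\rangle\ge7\gamma^2\|\widetilde u\|^2$. For $0\le m\le J-2$, the operator $A$ is an isomorphism from $\{u\in H^{m+2}:u_R(1)=0\}$ onto $H^m$.
\end{LEMMA}

\begin{proof}
Let $f=u-u(1)$. Integration by parts gives $5\int_0^1f^2R^4\dR=-2\int_0^1fu_RR^5\dR$, so that $\int_0^1f^2R^4\dR\le\frac4{25}\int_0^1u_R^2R^4\dR$. The hypothesis on $\mu$ says that $\brho^{\frac13}g''(1)>4\gamma^2$, whence $\beta\ge\frac{12}7\gamma^2$ by Lemma \ref{l:background}. Thus
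\[
\|\widetilde u\|^2\le\|f\|^2\le\frac{49}{36}\cdot\frac4{25}\cdot\frac7{12\gamma^2}\,\langle Lu,u\rangle\le\frac1{7\gamma^2}\langle Lu,u\rangle .
\]
It follows that $A$ is coercive on the mean-zero subspace of $H^1$. On constants it is multiplication by $-6\gamma^2\ne0$. The Lax--Milgram theorem and (E) complete the proof.
\end{proof}

\subsection{A normal form for the perturbation equation}

In what follows, $o(1)$ denotes a quantity bounded by a function of $|\xi|_J$ alone that tends to zero with $|\xi|_J$. We write $o(|\xi|_J^k)$ for $o(1)|\xi|_J^k$.

\begin{PROP}
\label{p:normal}
There are $\delta>0$ and functions $h(x,U)$, $Q(x,U)$ on $\overline B\times\{U\in\R^6:|U|\le\delta\}$ with the following properties. First, $h\in C^{J-1}$ and $D_UQ\in C^{J-2}$, and $h$, $Q$, $D_UQ$ all vanish at $U=0$. Second, if $\xi$ is radial and $U=(\xi,\nabla\xi)$ satisfies $|U|\le\delta$, then $h(x,U)$ and $Q(x,U)$ are radial, and the equation in \eqref{e:xis}, multiplied by $1+h>0$, is \eqref{e:normal}. Finally, for any radial function $\xi$ with $|\xi|_J$ small,
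\begin{equation}
\label{e:small}
|h|_{J-1}=o(1),\qquad |Q|_{J-2}+|Q_s|_{J-2}=o(|\xi|_J).
\end{equation}
\end{PROP}

\begin{proof}
By \eqref{e:M5} and Lemma \ref{l:background}, equation \eqref{e:w} has the form
\[
P\xi=a(x,U)\Delta\xi+f(x,U),\qquad a=\brho^{\frac13}(\lambda w)^{-3}g''(y).
\]
For small $\delta$, the functions $a$ and $f$ are $C^{J-1}$ and $a$ is positive. Both are invariant under simultaneous rotations of $x$ and $\nabla\xi$, and $f(x,0)=0$ by \eqref{e:separated}. Define
\[
1+h=\frac{a(x,0)}{a(x,U)},\qquad Q=(1+h)f-D_Uf(x,0)U .
\]
These functions have the stated regularity and vanishing properties, and the equation becomes
\[
(1+h)P\xi=a(x,0)\Delta\xi+D_Uf(x,0)U+Q .
\]
The first two terms on the right are the linearization of $a\Delta\xi+f$ at $\xi=0$, which is $-A\xi$. This proves \eqref{e:normal}.

The bound on $h$ is Lemma \ref{l:product} with $m=J-1$. The bound on $Q$ follows from the same lemma with $m=J-2$, because
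\[
Q=\int_0^1D_UQ(x,\tau U)\,U\dtau,\qquad Q_s=D_UQ(x,U)\,U_s,\qquad |U|_{J-2}+|U_s|_{J-2}\lesssim|\xi|_J. \qedhere
\]
\end{proof}

\subsection{Local-in-time existence of solutions}

The next statement is of a well-known type \cite{DH85,SK89,Koch93}. We prove it in the Appendix, for coefficients with exactly the regularity available here.

\begin{THEOREM}
\label{t:lwp}
There are $\theta_L>0$ and $C_L\ge1$ such that compatible data with $\Ein\le\theta_L$ launch a solution $\xi\in X^J$ of \eqref{e:xis} on $[0,1]$, with $\Etot\le C_L\Ein$ there. Any solution with the same data on an interval $[0,T]\subset[0,1]$ coincides with $\xi$.
\end{THEOREM}

\section{Equivalence of energies}
\label{s:equiv}

In this section we show that the wave energy of $\p_s^{J-1}\xi$ controls the whole perturbation energy.

\begin{LEMMA}
\label{l:equiv}
Let $\xi\in X^J$ solve \eqref{e:xis}, and let $v=\p_s^{J-1}\xi$. Then $|\xi|_J\sim|v|_1$ at every time at which $|\xi|_J$ is sufficiently small.
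\end{LEMMA}

The lemma follows from a linear statement at a fixed time, which we will use again in the Appendix. A \emph{jet} is a tuple $u=(u_0,\dots,u_m)$ in $\bH^m=H^m\times H^{m-1}\times\dots\times H^0$, thought of as the values of $u,\p_su,\dots,\p_s^mu$ at one time. Accordingly, its norm is $|u|_m$, the operator $\p_s$ shifts the index, and products are formed by the Leibniz rule. The product estimate of Lemma \ref{l:product} applies to jets without change. Let $\bH^J_N$ consist of the jets in $\bH^J$ with $\p_Ru_j(1)=0$ for $j\le J-2$.

\begin{LEMMA}
\label{l:jets}
For all sufficiently small $h\in\bH^{J-2}$, the map
\[
\cT_h:\bH^J_N\to\bH^{J-2}\times H^1\times H^0,\qquad \cT_hu=\big((1+h)Pu+Au,\ u_{J-1},\ u_J\big),
\]
is an isomorphism. Its inverse is bounded uniformly in $h$ and depends continuously on $h$.
\end{LEMMA}

\begin{proof}
For $h=0$ the system is triangular. Given $f\in\bH^{J-2}$, $u_{J-1}$, and $u_J$, Lemma \ref{l:gap} shows that the unique solution of $Pu+Au=f$ is
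\[
u_j=A^{-1}(f_j-u_{j+2}-\gamma u_{j+1})\in H^{J-j},\qquad j=J-2,\dots,0.
\]
By Lemma \ref{l:product}, $\|\cT_h-\cT_0\|\lesssim|h|_{J-2}$. A Neumann series gives the rest.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:equiv}]
Differentiating the boundary condition in time shows that the jet of $\xi$ lies in $\bH^J_N$. By \eqref{e:normal}, $\cT_h\xi=(Q,v,v_s)$. Lemma \ref{l:jets} and \eqref{e:small} give $|\xi|_J\lesssim|v|_1+o(|\xi|_J)$, and the last term can be absorbed. The reverse inequality is trivial.
\end{proof}

\section{Stability}
\label{s:stability}

Theorem \ref{t:main} reduces to the following a priori estimate.

\begin{THEOREM}
\label{t:apriori}
For each $\kappa\in(0,\gamma)$ there are $\theta_0>0$ and $C\ge1$ with the following property. If $\xi\in X^J$ solves \eqref{e:xis} on some interval $[0,T]$, with $Z(0)=0$ and $\sup_{[0,T]}\Etot\le\theta_0$, then \eqref{e:decay} holds on $[0,T]$.
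\end{THEOREM}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\theta$ so that $C_LC\theta\le\min\{\theta_0,\theta_L\}$. By Theorems \ref{t:lwp} and \ref{t:apriori}, there is a solution in $X^J$ on $[0,1]$ that satisfies \eqref{e:decay}. Suppose the same is true on $[0,n]$. The data at time $n$ are compatible, and $\Etot(n)\le C\theta$. Theorem \ref{t:lwp} extends the solution to $[0,n+1]$, with $\Etot\le C_LC\theta\le\theta_0$. The extension lies in $X^J$, since the equation determines the jet at time $n$ from the data. Theorem \ref{t:apriori} now gives \eqref{e:decay} on $[0,n+1]$.

By induction, the solution is global and satisfies \eqref{e:decay}. Uniqueness follows from Theorem \ref{t:lwp} on each unit interval, and $\Etot$ is continuous because $\xi\in X^J$.
\end{proof}

It remains to prove Theorem \ref{t:apriori}. Let $\xi$ be as in its statement, with $\theta_0$ small.

\subsection{Top-order energy identity}

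Suppose that $u\in Y^J$, $h\in Y^{J-1}$, and $f,f_s\in Y^{J-2}$ satisfy
\begin{equation}
\label{e:linear}
(1+h)Pu+Au=f,\qquad u_R(s,1)=0.
\end{equation}
Differentiating $J-1$ times in $s$, we find that $v=\p_s^{J-1}u\in Y^1$ satisfies, in $(H^1)^*$,
\begin{equation}
\label{e:top}
(1+h)Pv+Av=F:=\p_s^{J-1}f-\sum_{i=0}^{J-2}\binom{J-1}{i+1}(\p_s^ih_s)\,(\p_s^{J-2-i}Pu).
\end{equation}
By \eqref{e:product} with $m=J-2$, each product in the sum is bounded in $L^2$ by a multiple of $|h_s|_{J-2}|Pu|_{J-2}$. Hence
\begin{equation}
\label{e:F}
\|F\|\lesssim|f_s|_{J-2}+|h|_{J-1}|u|_J .
\end{equation}

For the rest of this section we take $u=\xi$ and $f=Q$. By \eqref{e:small}, we then have $\|F\|=o(|\xi|_J)$, while $h$, $\nabla h$, and $h_s$ are $o(1)$ in $L^\infty$. Define
\[
\cF_0=\langle(1+h)v_s,\,v_s+\gamma v\rangle+\langle Av,v\rangle .
\]
Testing \eqref{e:top} with $\gamma v$ and adding \eqref{e:W1} gives
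\begin{equation}
\label{e:identity}
\cF_0'+\gamma\cF_0=\langle h_sv_s,\,v_s+\gamma v\rangle+\langle F,\,2v_s+\gamma v\rangle=o(|\xi|_J^2).
\end{equation}

\subsection{Control of the mean}

The functional $\cF_0$ does not control $\overline v$, since $A$ is negative on constants. The zero-energy condition supplies the missing information.

\begin{LEMMA}
\label{l:mean}
We have $\overline v_s+3\gamma\overline v=o(|\xi|_J)$.
\end{LEMMA}

\begin{proof}
We first verify that $Z$ remains zero. With $p=w_s+2\gamma w$, formula \eqref{e:Z} reads
\[
Z=\frac12\int_0^1p^2\lambda^2R^4\dR+\Pi[w],\qquad
\Pi[w]=\int_0^1\Big(\mu\lambda^2R^4+\brho^{\frac13}\lambda^{-1}R^2\Gamma\Big)\frac{\dd R}{w}.
\]
When $w$ is varied in the direction $\eta$, the variation of $\Gamma$ is $(g'(y)-g'(y_*))\,R\,\p_R(\eta/w)$. We integrate by parts, using $y=y_*$ at $R=1$, and then apply \eqref{e:xis}:
\[
D\Pi[w]\eta=\int_0^1\bigg(\cL_\xi(\xi)-\frac{\mu}{w^2}-\frac{\brho^{\frac13}\Gamma}{R^2\lambda^3w^2}\bigg)\eta\,\lambda^2R^4\dR
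=\int_0^1(\gamma p-p_s)\,\eta\,\lambda^2R^4\dR .
\]
Since $\Pi$ is homogeneous of degree $-1$ and $w_s=p-2\gamma w$, we have $\frac{\dd}{\dd s}\Pi[w]=D\Pi[w]p+2\gamma\Pi[w]$. It follows that $Z'=2\gamma Z$, so $Z\equiv0$.

Now put $\zeta=\overline\xi_s+3\gamma\overline\xi$. Since $|\Gamma|\lesssim R^2\xi_R^2$, the identity $Z=0$ and \eqref{e:Z} give $|\zeta|\lesssim|\xi|_1^2$. The mean of $A\xi$ is $-6\gamma^2\overline\xi$, so the mean of \eqref{e:normal} is
\[
\zeta'=2\gamma\zeta+\langle Q-hP\xi,1\rangle .
\]
By \eqref{e:small} and Lemma \ref{l:product}, $|Q-hP\xi|_{J-2}=o(|\xi|_J)$. Differentiating the last display $J-2$ times, we obtain successively $\zeta^{(j)}=o(|\xi|_J)$ for $j=0,\dots,J-1$. The case $j=J-1$ is the claim.
\end{proof}

\subsection{Coercivity and decay}

\begin{proof}[Proof of Theorem \ref{t:apriori}]
Set $\cF=\cF_0+\overline v^{\,2}$. Splitting $v=\widetilde v+\overline v$ and using $\|h\|_{L^\infty}=o(1)$, we find
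\[
\cF=\Big\|\widetilde v_s+\frac\gamma2\widetilde v\Big\|^2+\Big[\langle Lv,v\rangle-\frac{25}4\gamma^2\|\widetilde v\|^2\Big]+\overline v^{\,2}
+(\overline v_s+3\gamma\overline v)(\overline v_s-2\gamma\overline v)+o(|\xi|_J^2).
\]
Since $\frac{25}4<7$, Lemma \ref{l:gap} shows that the term in square brackets is comparable to $\|\widetilde v\|_{H^1}^2$. The first three terms together are therefore comparable to $\|\widetilde v_s\|^2+\|v\|_{H^1}^2$. By Lemma \ref{l:mean}, the fourth term is $o(|\xi|_J^2)$, and $\overline v_s^{\,2}\lesssim\overline v^{\,2}+o(|\xi|_J^2)$. Lemma \ref{l:equiv} lets us absorb the errors, so for small $\theta_0$,
\[
\cF\sim|v|_1^2\sim|\xi|_J^2\sim\Etot .
\]
Finally, \eqref{e:identity} and Lemma \ref{l:mean} give
\[
\cF'=-\gamma\cF_0-6\gamma\overline v^{\,2}+o(|\xi|_J^2)\le-\big(\gamma-o(1)\big)\cF .
\]
The right side is at most $-\kappa\cF$ if $\theta_0$ is small enough. Integrating proves \eqref{e:decay}.
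\end{proof}

\begin{REMARK}
The threshold $\gamma$ is the decay rate of the energy for the linearized equation. An eigenvalue $\sigma\ge7\gamma^2$ of $L$ produces solutions of $P\xi+A\xi=0$ proportional to $e^{rs}$, where $r^2+\gamma r+\sigma-6\gamma^2=0$. Both roots have real part $-\gamma/2$.
\end{REMARK}

\appendix
\section{Local existence}

We prove Theorem \ref{t:lwp} by the usual scheme of boundedness in a high norm and contraction in a low norm. The time interval is $[0,1]$, and suprema over it are essential suprema. From Section \ref{s:stability} we use only the linear formulas \eqref{e:top} and \eqref{e:F}.

\begin{LEMMA}
\label{l:linear}
Let $h\in Y^{J-1}$ have sufficiently small norm, and let $f,f_s\in Y^{J-2}$. Let $u^0=(u_0,\dots,u_J)\in\bH^J_N$ satisfy $(1+h)Pu^0+Au^0=f$ in $\bH^{J-2}$ at $s=0$. Then \eqref{e:linear} has a unique solution $u\in X^J$ with initial jet $u^0$, and
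\begin{equation}
\label{e:linest}
\sup|u|_J\lesssim|u^0|_J+\sup\big(|f|_{J-2}+|f_s|_{J-2}\big).
\end{equation}
\end{LEMMA}

\begin{proof}
Uniqueness follows from (W). Note that the jets of $h$ and $f$ are continuous functions of $s$ with values in $\bH^{J-2}$.

\emph{Step 1: Continuity and the estimate.} Let $u\in Y^J$ solve \eqref{e:linear}. By \eqref{e:top}, \eqref{e:F}, and (W), the function $v=\p_s^{J-1}u$ lies in $X^1$. The jet of $u$ equals $\cT_h^{-1}(f,v,v_s)$. So Lemma \ref{l:jets} gives $u\in X^J$ and $|u|_J\lesssim|f|_{J-2}+|v|_1$. Combining this bound with \eqref{e:W2}, \eqref{e:F}, and Gr\"onwall's inequality yields \eqref{e:linest}, with the initial jet of $u$ on the right.

\emph{Step 2: Existence when $h$ is smooth in $x$.} Assume that all spatial derivatives of $\p_s^ih$, $i\le J-1$, are bounded. Given $v\in X^1$ with initial data $(u_{J-1},u_J)$, define $u$ by
\[
\p_s^{J-1}u=v,\qquad \p_s^ju(0)=u_j\quad(j\le J-2).
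\]
The source $F$ in \eqref{e:top} is then an affine function of $v$, and the $L^2$ norm of its linear part at time $s$ is at most $C_h\sup_{\tau\le s}|v(\tau)|_1$. By (W) and \eqref{e:W2}, Picard iteration produces a solution $v\in X^1$ of \eqref{e:top}.

For this $v$, consider the residual $(1+h)Pu+Au-f$, with values in $(H^1)^*$. Its time derivative of order $J-1$ vanishes identically, and its lower-order time derivatives vanish at $s=0$ by the hypothesis on $u^0$. So the residual is zero, and
\[
A\p_s^ju=\p_s^j\big(f-(1+h)Pu\big),\qquad j\le J-2.
\]
We claim that $\p_s^ju\in C([0,1];H^{\min\{m,J-j\}})$ for all $j\le J$ and $m\ge1$. This holds for $m=1$ by construction. If it holds for $m$, then the last display and Lemma \ref{l:gap} give it for $m+2$, along with the Neumann condition. Hence $u\in X^J$ solves \eqref{e:linear}.

\emph{Step 3: Existence in general.} Extend $h$ radially beyond $B$ and mollify it in $x$. This gives functions $h_n$ as in Step 2, with $\sup|h_n|_{J-1}\lesssim\sup|h|_{J-1}$ and $h_n\to h$ in $X^{J-2}$. By Lemma \ref{l:jets}, the initial jets
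\[
\cT_{h_n(0)}^{-1}\big(f(0),u_{J-1},u_J\big)
\]
satisfy the hypothesis of the present lemma for $h_n$, and they converge to $u^0$. By Step 1, the corresponding solutions are bounded in $Y^J$. A subsequence converges in $X^{J-1}$ to a solution $u\in Y^J$ of \eqref{e:linear}, with $\p_s^ju(0)=u_j$ for $j\le J-1$. Step 1 gives $u\in X^J$, and the equation then forces $\p_s^Ju(0)=u_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lwp}]
Let $\xi^0=(\xi_0,\dots,\xi_J)$ and $r=|\xi^0|_J$, so that $r^2\sim\Ein$. Compatibility means that $\xi^0\in\bH^J_N$. Since \eqref{e:normal} is a multiple of the equation in \eqref{e:xis}, the definition of the $\xi_j$ and the Leibniz rule show that $\xi^0$ satisfies \eqref{e:normal} in $\bH^{J-2}$. For a large constant $M$, let
\[
\cK=\big\{\eta\in Y^J:\ \sup|\eta|_J\le Mr,\quad \p_s^j\eta(0)=\xi_j\ \text{ for } j\le J-1\big\},
\]
with the metric $\sup|\eta-\hat\eta|_1$. This space is complete, by weak-$*$ compactness and the compact embedding of $Y^J$ in $X^{J-1}$. It is nonempty for large $M$. Indeed, extend each $\xi_j$ radially to $H^{J-j}(\R^5)$, and take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. By Plancherel's theorem, the restriction to $B$ of $\sum_j\frac{s^j}{j!}\chi(s\sqrt{1-\Delta})\xi_j$ belongs to $\cK$.

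For $\eta\in\cK$, evaluate $h$ and $Q$ at $(x,\eta,\nabla\eta)$. Their jets in $\bH^{J-2}$ at $s=0$ do not depend on $\eta$. So for small $r$, Lemma \ref{l:linear} provides a solution $u=S\eta\in X^J$ of \eqref{e:linear} with $f=Q$ and initial jet $\xi^0$. By \eqref{e:small} and \eqref{e:linest}, $\sup|u|_J\lesssim r+o(Mr)$. Hence $S$ maps $\cK$ into itself if we first take $M$ large and then $r$ small.

Let $\hat u=S\hat\eta$, with coefficients $\hat h$ and $\hat Q$. The difference $d=u-\hat u$ has zero initial data and satisfies
\begin{equation}
\label{e:diff}
(1+h)Pd+Ad=Q-\hat Q-(h-\hat h)P\hat u .
\end{equation}
We have $|D_UQ|\lesssim|U|$, $|D_Uh|\lesssim1$, and $\|P\hat u\|_{L^\infty}\lesssim Mr$. So the $L^2$ norm of the right side is bounded by a multiple of $Mr\|\eta-\hat\eta\|_{H^1}$. By \eqref{e:W2}, $S$ is a contraction for small $r$. Its fixed point $\xi=S\xi$ lies in $X^J$, solves \eqref{e:xis}, and satisfies $\sup|\xi|_J\le Mr$.

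For uniqueness, we may assume that $|(\xi,\nabla\xi)|\le\delta/2$. Let $\hat\xi\in Y^J$ be another solution with the same data. On any interval $[0,T']$ on which $|(\hat\xi,\nabla\hat\xi)|\le\delta$, the difference $d=\xi-\hat\xi$ satisfies \eqref{e:diff} with $\hat u=\hat\xi$, and the right side is $O(\|d\|_{H^1})$ in $L^2$. Thus $d=0$ on $[0,T']$, by \eqref{e:W2} and Gr\"onwall's inequality. Since $(\hat\xi,\nabla\hat\xi)$ is continuous, its modulus never reaches $\delta$, and $\hat\xi=\xi$ throughout.
\end{proof}

\section*{Acknowledgments and disclosures}

The stability theorem and its formulation are due to Juhi Jang and Trevor M. Leslie \cite{JL26}. The contribution of this paper is the proof, together with the explicit constants in Theorem \ref{t:main}.

\medskip
\textbf{AI disclosure statement.} This manuscript was written by Claude (Anthropic).

\end{document}
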